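\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bo}{\mathring{\beta}}
\newcommand{\bmin}{\mathring{\beta}_{\min}}
\newcommand{\bor}{\beta^{\mathrm{or}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\te}{\tilde{\varepsilon}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ii}{\mathrm{i}}

\title{Model Selection in Generalized Linear Models\\ beyond the Quadratic Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a linear model, $t$ active predictors can be found among $p$ candidates once their coefficients
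exceed a multiple of $\sqrt{\log p/n}$. For generalized linear models with a fixed design, the
Screening--Selection algorithm of Pokarowski et al.\ is known to reach this level only for
$t\lesssim\log p$, and concave penalties only for $t\lesssim\sqrt n$. We give a polynomial-time
algorithm that reaches it for every $t$, provided that the active predictors and the linear predictor are
bounded and a restricted eigenvalue condition holds. The selection error is exponentially small,
and the tuning depends neither on $t$ nor on eigenvalues of the design. The algorithm multiplies
the observations by random complex weights, which cancel the bias of maximum likelihood to all
orders. For unbounded predictors it suffices that the leverages of the true model are below a small
multiple of $1/\log n$. We prove that this threshold is sharp up to a constant, for every procedure,
already in logistic regression with an orthonormal design. Without a leverage condition the optimal
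signal strength is $\sqrt{(t+\log p)/n}$, and we attain it for general convex Lipschitz contrasts.
\end{abstract}

List of keywords: bias correction, generalized linear model, high-dimensional regression, leverage,
minimax lower bound, selection consistency

\section{Introduction}

Consider a regression model with $n$ observations and $p$ predictors, of which $t$ are active. Let
$\bmin$ be the smallest absolute value of an active coefficient. From now on the predictors are
nonrandom and have Euclidean norm one, so the familiar level $\sqrt{\log p/n}$ reads
$\sqrt{\log p}$. In a well-conditioned linear model the true predictors can be found in polynomial
time as soon as $\bmin^2\gtrsim\log p$, for instance by multi-stage convex relaxation
\cite{Zhang13}. A nearly linear time method for random designs is given in \cite{CLTZ}. The required
strength of the signal does not grow with $t$.

Less is known for Generalized Linear Models (GLM). The Screening--Selection (SS) algorithm of
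Pokarowski, Rejchel, So\l tys, Frej and Mielniczuk \cite{SS} orders the predictors by the Lasso and
chooses from the resulting nested family by the Generalized Information Criterion (GIC). Their
exponential bound on the selection error in GLM \cite[Theorem 2]{SS} requires, among other things,
\begin{equation}\label{old}
t+\log p\ \lesssim\ \lambda^2\ \lesssim\ \zeta^2\bmin^2 ,
\end{equation}
where $\lambda$ is the tuning parameter and $\zeta$ is a cone invertibility factor. So
$\lambda^2\asymp\log p$ is admissible only if $t\lesssim\log p$. For general convex contrasts,
\cite[Theorem 4]{SS} requires $\bmin^2\gtrsim t^2(t+\log p)$; a version for random predictors is
studied in \cite{KM}. The bound for folded concave penalties in logistic regression
\cite[Section 3.2]{FXZ} is informative only for $t^2\lesssim n$, and it involves $\ell_\infty$
operator norms of the design. The analyses of GLM in \cite{LW,LCM} work under
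$t^3\log p\lesssim n$. Larger $t$ can be treated for Gaussian predictors by using their symmetry
\cite{NLC}. We know of no result for general fixed designs that gives $\bmin^2\asymp\log p$ when
$t$ is much larger than $\sqrt n$.

The obstacle is the maximum likelihood estimator in the true model, which the likelihood-based
procedures try to reproduce. One of its coordinates can have a bias of order $t/\sqrt n$ against a
standard deviation of order one. This is the quadratic barrier \cite{Portnoy,Lin}. For
low-dimensional $Z$-estimators, the jackknife moves it to $t\ll n^{2/3}$ \cite{Lin}.

In this paper we remove the barrier and determine when this can be done. Let $\kappa$ be a restricted
eigenvalue of the design and let $h$ be the largest leverage in the true model. We treat the model
constants as fixed and assume that the linear predictor is bounded. Theorem \ref{thm:main} bounds the
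selection error of a new algorithm, Complex Screening--Selection (CSS), under the conditions
\begin{equation}\label{new}
\log p\ \lesssim\ \lambda^2\ \lesssim\ \kappa^2\bmin^2\qquad\text{and}\qquad h\lesssim 1/\log n .
\end{equation}
For bounded predictors and $p\ge n$ the second condition follows from the first
(Corollary \ref{cor}). The optimal signal strength is then attained with no restriction on $t$.
Theorem \ref{thm:lower} shows that the leverage condition cannot be relaxed. In logistic regression
with an orthonormal design and $h$ a large multiple of $1/\log n$, every procedure can fail although
$\bmin^2\ge t^{1-\epsilon}$. With no bound on $h$ it can fail although $\bmin^2\asymp t$. Finally,
Theorem \ref{thm:convex} shows that $\bmin^2\gtrsim t+\log p$ is sufficient for convex Lipschitz
contrasts, whatever the leverages are.

The main device is a random weight $w$ on the circle $|w|=2$ with $\Ex w=1$ and $\Ex w^l=0$ for all
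$l\ge2$. If each term of the likelihood equations is multiplied by its own weight, then only the
multilinear terms in the expansion of the root survive averaging over the weights. These terms have
mean zero. We have not met this construction elsewhere. Its closest relative is the addition of
imaginary Gaussian noise by Stefanski \cite{Stef}, which needs a known normal error law. High-order
bias reduction for smooth functionals is obtained by other means in \cite{KZ,ZLZ,CK}. Iterated
corrections in panel models, with bias decaying exponentially in the panel length for average
effects, are studied in \cite{DW,BDPW}. Our screening step uses the trimmed Lasso \cite{BCM,Yun}, and
our selection step resembles the stopping rule of \cite{CW}. The lower bound is related to the failure
of identification in binary panels \cite{Chamberlain}.

Section \ref{sec:glm} contains the model, the algorithm, and the upper and lower bounds for GLM.
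Section \ref{sec:convex} treats convex contrasts and Section \ref{sec:concl} concludes. The proofs of
the theorems and lemmas are in the appendix.

\section{Subgaussian Generalized Linear Models}\label{sec:glm}

\subsection{Models}

We mostly keep the notation of \cite{SS}. The matrix $X=[x_{.1},\dots,x_{.p}]=[x_1,\dots,x_n]^\top$
is real, $n,p\ge2$ and $\|x_{.j}\|=1$. Here $\|\cdot\|$ is the Euclidean norm and $|\cdot|_q$ is the
$\ell_q$ norm. For $J\subseteq F=\{1,\dots,p\}$ we put $\bar J=F\setminus J$, and $H_J$ is the
orthogonal projection onto the span of the columns of $X_J$. The true vector $\bo\in\R^p$ has support
$T$ of size $t\ge1$. We write $\bmin=\min_{j\in T}|\bo_j|$ and $\eta=X\bo$. The conjugate of
$u\in\C$ is $u^*$. For complex vectors, $\ip uv=\operatorname{Re}\sum_iu_iv_i^*$ and $u\circ v$ is
the coordinatewise product. Functions of one variable act on vectors coordinatewise.

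Let $\mu=\dot\gamma$ be the derivative of a known cumulant function. We observe
\begin{equation}\label{model}
y_i=\mu(\eta_i)+\varepsilon_i,\qquad \Ex\exp(u\varepsilon_i)\le\exp(\sigma^2u^2/2)\quad(u\in\R),
\end{equation}
with independent errors whose laws are otherwise arbitrary. For a known $R$ we assume that
\begin{equation}\label{link}
|\eta|_\infty\le R,\qquad \mu\text{ is real analytic and }\mu'>0\text{ in a neighbourhood of }[-R,R].
\end{equation}
We can then fix $\rho,c\in(0,1]$ and $B\ge1$ such that $\mu$ is holomorphic near the convex set
$D=\{u\in\C:\operatorname{dist}(u,[-R,R])\le\rho\}$ and
\[
\operatorname{Re}\mu'\ge c,\qquad |\mu|,\,|\mu'|,\,|\mu''|\le B\qquad\text{on }D .
\]
The design enters through two numbers,
\begin{equation}\label{design}
\kappa=\inf\Big\{\frac{\|X\nu\|^2}{\|\nu\|^2}:\ 0\ne\nu\in\R^p,\ |\nu|_1\le8\sqrt t\,\|\nu\|\Big\},
\qquad h=\max_i\,(H_T)_{ii}.
\end{equation}
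The first is the strong restricted eigenvalue of \cite{BLT}, and $\kappa\le1$. The second is the
largest leverage in the true model. We make no assumption on upper sparse eigenvalues.

\medskip\noindent{\bf Examples.} The cumulant function of a nondegenerate natural exponential family
is analytic, with positive second derivative, inside its parameter space. So the assumption on $\mu$
is automatic for such families. In logistic regression $\mu(u)=1/(1+e^{-u})$ and $\sigma=1/2$, and
the bound $R$ plays the part of the curvature constant in \cite{SS}.

\subsection{Fitting Algorithms}

Independently of the data, we draw independent variables $\xi_i\sim N(0,16\sigma^2)$ and
\begin{equation}\label{weights}
w_i=2\exp(\ii\varphi_i),\qquad \varphi_i\text{ with density }\frac{1+\cos\varphi}{2\pi}
\text{ on }(-\pi,\pi),\qquad i=1,\dots,n .
\end{equation}
Let $\Pi$ be the projection of $\C$ onto $D$ and let $A=B^2/c$. For $\beta\in\C^p$ define the
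\emph{weighted score}
\begin{equation}\label{score}
s(\beta)=X^\top\Big\{w\circ\big[y+\xi-\mu(\Pi X\beta)\big]-A\,(X\beta-\Pi X\beta)\Big\}.
\end{equation}
The last term vanishes when $X\beta\in D^n$; it drives the iterates towards this set. The added noise
$\xi$ is needed only for a concentration inequality.

For each model size $k$, Algorithm \ref{alg:css} makes soft-thresholding steps that spare the $k$
largest coefficients. It returns the first model whose score is small. Ties are broken in any fixed
way. One step costs $O(np)$ operations.

\begin{algorithm}[ht]
\caption{CSS}\label{alg:css}
\begin{algorithmic}
\STATE {\bfseries Input:} $y$, $X$, $\lambda$, $N$; draw $w,\xi$ and set $\alpha=c/(72A^2p)$
\FOR{$k=1$ {\bfseries to} $p$}
\STATE {\bfseries Screening:} set $\beta=0$ and repeat $N$ times
\STATE \quad $v=\beta+\alpha s(\beta)$; \ $J=$ the indices of the $k$ largest $|v_j|$;
\STATE \quad $\beta_j=v_j$ for $j\in J$; \ $\beta_j=v_j(1-\alpha\lambda/|v_j|)_+$ for $j\notin J$
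\STATE {\bfseries Selection:} let $\hat\beta$ equal $\beta$ on $J$ and $0$ on $\bar J$;
\STATE \quad if $|s(\hat\beta)|_\infty\le\lambda$ and $\|s(\hat\beta)_J\|\le\lambda$, then stop
\ENDFOR
\STATE {\bfseries Output:} $\hat T_{CSS}=J$
\end{algorithmic}
\end{algorithm}

\subsection{A Selection Error Bound for CSS}

Probabilities below refer to the data and the randomization together.

\begin{theorem}\label{thm:main}
Assume \eqref{model} and \eqref{link}. There is a constant $K$, depending only on $\mu$, $R$ and
$\sigma$, with the following property. If $N\ge Knp\log(np)$ and
\begin{equation}\label{cond}
K\log p\ \le\ \lambda^2\ \le\ \Big(\frac{c\,\kappa\,\bmin}{130}\Big)^2,\qquad h\le\frac1{K\log n},
\end{equation}
then
\[
\Pb(\hat T_{CSS}\ne T)\le K\exp\Big(-\frac{\min(\lambda^2,\,1/h)}{K}\Big).
\]
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{model}, \eqref{link}, $N\ge Knp\log(np)$, and $|x_{ij}|\le M/\sqrt n$ for all $i$ and
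all $j\in T$. If
\[
\lambda^2\ge K\log\max(n,p)\qquad\text{and}\qquad \kappa\bmin\ge\lambda\max(130/c,\,MR),
\]
then $\Pb(\hat T_{CSS}\neq T)\le K\exp(-\lambda^2/K)$, whatever the value of $t$.
\end{corollary}

\begin{proof}
We have $h\le M^2t/(n\kappa)$ and $\kappa t\bmin^2\le\|\eta\|^2\le nR^2$. Hence
$h\le M^2R^2/(\kappa\bmin)^2\le1/\lambda^2$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}\label{rem:opt}
The order $\log p$ is necessary. In logistic regression fix $t-1$ active coefficients and add one of
size $b$ at one of the other $p-t+1$ positions. Each of these laws is within Kullback--Leibler
divergence $b^2/8$ of the law without the added coefficient. By Fano's inequality every procedure
errs for one of them with probability at least $1-(b^2/8+\log2)/\log(p-t+1)$. The inequality
$\kappa t\bmin^2\le nR^2$ shows, for fixed $\kappa$, that vectors with $\bmin^2\gtrsim\log p$ can exist
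only if $t\log p\lesssim n$. Corollary \ref{cor} covers all of this range.
\end{remark}

\begin{remark}
CSS is constructive in the sense of \cite{SS}. The choice $\lambda^2=K\log p$ uses only $p$, $\mu$,
$R$ and $\sigma$, and not $t$, $\kappa$, $h$ or $\bmin$. In \cite{SS} the parameter of SS for GLM is
explicit only under the assumption $t=o(\log p)$. Condition \eqref{cond} also has no counterpart of
the two upper bounds on $\lambda$ in \cite[Theorem 2]{SS} that involve Kullback--Leibler distances to
submodels.
\end{remark}

\begin{remark}
The hypotheses \eqref{old} and \eqref{new} are not nested, but $\zeta$ can hide a further dependence
on $t$. It is the infimum of $|X^\top[\mu(\eta+X\nu)-\mu(\eta)]|_\infty/|\nu|_\infty$ over a set that
contains all nonzero vectors supported on $T$. In logistic regression the numerator is bounded, so
$\zeta=0$ unless the definition is localized. Even in the linear model $\zeta$ can be of order
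$t^{-1/2}$ while $\kappa\ge1/2$. To see this, take $p=t$, $u=(1,0,\dots,0)^\top$,
$v=(0,1,\dots,1)^\top/\sqrt{t-1}$ and $X^\top X=I-(uv^\top+vu^\top)/2$. Then $X^\top X(u+2v)=3v/2$.

If one accepts $\zeta$ and ignores computation, the term $t$ in \eqref{old} is easy to delete. Take
$0<a<1$ and $2(1+a)\lambda<\zeta\bmin$, with $\zeta=\zeta_a$ as in \cite{SS}. From the nested family
of SS choose the smallest set that carries some $\beta$ with
$|X^\top(y-\mu(X\beta))|_\infty\le a\lambda$. On the event $|X^\top\varepsilon|_\infty\le a\lambda$
the family contains $T$ \cite[Lemma 1]{SS}, and $T$ qualifies through $\bo$. A qualifying proper
subset of $T$ would give $\zeta\bmin\le2a\lambda$. So the error is at most
$2p\exp(-a^2\lambda^2/2\sigma^2)$. Outside the linear model this feasibility problem is not convex.
\end{remark}

\subsection{A Lower Bound on the Selection Error}

Consider logistic regression with design $X$. Call a number $m_0$ \emph{insufficient} for $X$ if every
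procedure, randomized or not, has selection error at least $0.4$ at some $\bo$ with
$|X\bo|_\infty\le3$, $t\in\{p-1,p\}$ and $\bmin^2\ge m_0$.

\begin{theorem}\label{thm:lower}
\begin{itemize}
\item[(i)] There is a universal constant $K_0$ such that, for all large odd $p$, the number $p/K_0$
is insufficient for some $X$ with $X^\top X=I_p$ and $n\le p^2$.
\item[(ii)] For every $\epsilon\in(0,1)$ there is $K_\epsilon$ such that, for all large odd $p$, the
number $p^{1-\epsilon}$ is insufficient for some $X$ with $X^\top X=I_p$, $n\le p^2$ and
$\max_i(H_F)_{ii}\le K_\epsilon/\log n$.
\end{itemize}
\end{theorem}

In both parts $\kappa=1$. Thus changing the constant in the condition $h\lesssim1/\log n$ moves the
required value of $\bmin^2$ from $\log p$ to at least $t^{1-\epsilon}$.

\subsection{Exponential Bounds for Complex Weights}

Two lemmas carry the probabilistic part of Theorem \ref{thm:main}. The letters $C,C_1,C_2$ denote
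constants that depend only on $\mu,R,\sigma$, and $C$ may change from line to line. The constant $K$
is chosen last and is large compared with them. Put
\[
\te=\varepsilon+\xi,\qquad \varepsilon^{[k]}=(w_1\te_1,\dots,w_k\te_k,0,\dots,0)^\top\in\C^n,
\qquad a_i=\mu'(\eta_i)\in[c,B],
\]
and let $\Lambda(w)$ be the operator norm of $H_T\operatorname{diag}\big(a_i(w_i-1)\big)H_T$.

\begin{lemma}\label{lem:w}
\begin{itemize}
\item[(i)] If $\Phi$ is holomorphic in $\{|\omega|<3\}$, then $\Ex\Phi(w_1)=\Phi(0)+\Phi'(0)$.
\item[(ii)] If $\Phi:\C^{2n}\to\C$ is $1$-Lipschitz, $0\le k\le n$ and $Y=\Phi(w,\varepsilon^{[k]})$,
then $\Pb(|Y-\Ex Y|>x)\le C\exp(-x^2/C)$ for $x>0$.
\item[(iii)] $\Pb(\Lambda(w)>x)\le2n\exp\big(-x^2/(8B^2h)\big)$ for $0<x\le1$.
\end{itemize}
\end{lemma}

The next lemma says that the weighted equations in the true model have a root whose coordinates are
as accurate as in a linear model. This root replaces the maximum likelihood estimator.

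\begin{lemma}\label{lem:oracle}
Let $\theta=c\rho/(192B)$. Under the assumptions of Theorem \ref{thm:main}, with probability at least
$1-C\exp(-\min(\lambda^2,1/h)/C)$ there is $\bor\in\C^p$, vanishing outside $T$, such that
\[
|X\bor-\eta|_\infty\le\theta,\qquad s(\bor)_T=0,\qquad |s(\bor)|_\infty\le\lambda/4,\qquad
|\bor-\bo|_\infty\le\lambda/\sqrt\kappa .
\]
\end{lemma}

\section{Extension to General Convex Contrasts}\label{sec:convex}

We now drop both smoothness and the leverage condition. Let the $y_i$ be independent and let
\[
\ell(\beta)=\sum_{i=1}^n\phi(x_i^\top\beta,y_i),\qquad
\Theta=\{\beta\in\R^p:|X\beta|_\infty\le R\}.
\]
Assume that every $\phi(\cdot,y)$ is convex and $L$-Lipschitz on $[-R,R]$, that $\bo\in\Theta$, and
that for some $c\in(0,1]$
\begin{equation}\label{margin}
\Ex[\ell(\beta)-\ell(\bo)]\ge\frac c2\|X(\beta-\bo)\|^2\qquad\text{for }\beta\in\Theta .
\end{equation}
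This holds in logistic regression. It also holds for the absolute contrast if the errors have median
zero and densities bounded below near zero. Let $\ell_J$ be the minimum of $\ell$ over the vectors in
$\Theta$ that vanish outside $J$.

Algorithm \ref{alg:iss} repeats the screening step of SS, each time freeing the $k$ leading
coefficients from the penalty. The idea of such iterations is taken from \cite{WY,Zhang13,FLSZ}. The
final GIC has a penalty quadratic in the model size.

\begin{algorithm}[ht]
\caption{Iterated SS}\label{alg:iss}
\begin{algorithmic}
\STATE {\bfseries Input:} $y$, $X$, $x$; set $\lambda=100L\sqrt x$ and $\Gamma=2048L^2/c$
\FOR{$k=1$ {\bfseries to} $p$}
\STATE {\bfseries Screening:} set $J_k=\emptyset$ and repeat $\lceil\log_2p\rceil+1$ times
\STATE \quad $\hat\beta\in\operatorname{argmin}_{\beta\in\Theta}\{\ell(\beta)+\lambda|\beta_{\bar J_k}|_1\}$;
\ $J_k=$ the indices of the $k$ largest $|\hat\beta_j|$
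\ENDFOR
\STATE {\bfseries Selection} (GIC): $\hat k\in\operatorname{argmin}_k\{\ell_{J_k}+5\Gamma k(k+x)\}$
\STATE {\bfseries Output:} $\hat T_{ISS}=J_{\hat k}$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:convex}
There is a universal constant $K_1$ such that, under the assumptions of this section,
$x\ge\log(2p)$ and $c\kappa\bmin\ge K_1L\sqrt{t+x}$ imply $\Pb(\hat T_{ISS}\ne T)\le\exp(1-x)$.
\end{theorem}

\begin{remark}
Theorem 4 of \cite{SS} requires $\bmin^2\gtrsim(t+\log p)/\kappa_a^2$, where $\kappa_a$ is the
infimum of $\|X\nu\|^2/|\nu_T|_1^2$ over a cone. Random signs on $T$ show that $\kappa_a\le1/t$ for
every design. For well-conditioned designs, Theorem \ref{thm:convex} therefore gains a factor $t^2$,
and its tuning does not involve $t$. In exchange it uses $\kappa$ in place of $\kappa_a$, and the
margin condition on $\Theta$ in place of balls around $\bo$. By Theorem \ref{thm:lower}(i) and
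Remark \ref{rem:opt}, neither term of $t+\log p$ can be reduced.
\end{remark}

\section{Conclusions}\label{sec:concl}

For well-conditioned GLM with a bounded linear predictor, the signal strength needed for selection is
governed by the leverages. Below a small multiple of $1/\log n$, and in particular for bounded
predictors with $p\ge n$, it is $\bmin^2\asymp\log p$, as in the linear model. Without a leverage
bound the worst case in logistic regression is $\bmin^2\asymp t+\log p$. Both levels are attained by
efficient algorithms that do not know $t$ or $\kappa$.

The results are optimal in order only. The constant $K$ is large, the bound $R$ must be supplied, and
we have not tested the algorithms numerically. In the linear model we do not improve the sharp choice
$\lambda^2\sim2\sigma^2\log p$ of \cite[Theorem 3]{SS}. We also leave open the optimal signal strength
for nonsmooth contrasts when the leverages are small.

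\appendix
\section{Proofs and auxiliary results}

In Sections \ref{app:w}--\ref{app:main} we write $H=H_T$ and $V=\{X_Tb:b\in\C^t\}$. The columns of $H$
have norm at most $\sqrt h$, so $|z|_\infty\le\sqrt h\,\|z\|$ for $z\in V$. Put
$g_i(u)=\mu(\Pi(\eta_i+u))-\mu(\eta_i)$ and $g(z)=(g_i(z_i))_{i\le n}$. Then
\begin{align}
&g_i(0)=0,\qquad |g_i|\le2B,\qquad |g_i(u)-g_i(u')|\le B|u-u'|,\label{g1}\\
&|g_i(u)-g_i(u')-a_i(u-u')|\le Br|u-u'|\qquad\text{if }|u|,|u'|\le r\le\rho,\label{g2}\\
&|g_i(u+z)-g_i(u)-g_i(z)|\le4B|u||z|/\rho\qquad\text{if }|z|\le\rho/2 .\label{g3}
\end{align}
For \eqref{g3}, use $|\mu''|\le B$ when $|u|\le\rho/2$, and the bound $2B|z|$ from \eqref{g1}
otherwise.

\subsection{Proof of Lemma \ref{lem:w}}\label{app:w}

(i) The mean of $\exp(\ii l\varphi_1)$ is $1/2$ for $l=1$ and $0$ for $l\ge2$. Hence $\Ex w_1=1$ and
$\Ex w_1^l=0$ for $l\ge2$, and it remains to integrate the Taylor series. Note also that
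$\Ex|w_1-1|^2=3$.

(ii) We may assume that $\Phi$ is real. We use \cite[Theorem 2]{CCN}: if $U,U'$ are independent copies
with $\Ex\exp((U-U')^2/v)\le v_0$, and $v'>v$, then the law of $U$ convolved with $N(0,v')$ satisfies
a logarithmic Sobolev inequality whose constant depends only on $v,v',v_0$. By \eqref{model} this
applies to $\varepsilon_i$ with $v=8\sigma^2$, $v_0=\sqrt2$ and $v'=16\sigma^2$. Such inequalities
tensorize and imply Gaussian concentration of Lipschitz functions \cite[Chapter 5]{BGL}. Given $w$,
the variable $Y$ is a $2$-Lipschitz function of $\te$. So it concentrates around
$\bar\Phi(w)=\Ex[Y\mid w]$ with a constant that does not depend on $w$. Since
$\Ex\te_i^2\le17\sigma^2$,
\[
|\bar\Phi(w)-\bar\Phi(w')|\le\|w-w'\|+\Ex\|(w-w')\circ\te\|\le(1+\sqrt{17}\sigma)\|w-w'\| .
\]
Thus $\bar\Phi$ is Lipschitz in $(\varphi_1,\dots,\varphi_n)$. The second derivative of
$-\log(1+\cos\varphi)$ is at least $1/2$, so the Bakry--\'Emery criterion \cite[Chapter 5]{BGL} gives
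Gaussian concentration of $\bar\Phi(w)$.

(iii) The matrix is a sum of $n$ independent centred matrices of norm at most $3Bh$. Both of its
variance matrices are bounded by $3B^2hH$. The matrix Bernstein inequality
\cite[Theorem 1.6]{Tropp} gives the bound $2n\exp\big(-x^2/(6B^2h+2Bhx)\big)$. \qed

\subsection{Proof of Lemma \ref{lem:oracle}}

\emph{Step 1: a constrained root.} Consider the compact convex sets
\[
\mathcal W=\{w\in\C^n:|w|_\infty\le3,\ \Lambda(w)\le\theta\},\qquad
\mathcal K=\{z\in V:|z|_\infty\le\theta\}.
\]
For $w\in\mathcal W$ and $z,z'\in\mathcal K$, inequality \eqref{g2} gives
\begin{equation}\label{mono}
\ip{w\circ(g(z)-g(z'))}{z-z'}\ge(c-\theta-3B\theta)\|z-z'\|^2\ge\frac c2\|z-z'\|^2 .
\end{equation}
Let $f\in\C^n$. Apply Brouwer's theorem to the map that sends $z$ to the projection of
$z+f-w\circ g(z)$ onto $\mathcal K$. It yields $z=z(w,f)\in\mathcal K$ with
\[
\ip{f-w\circ g(z)}{z'-z}\le0\qquad\text{for all }z'\in\mathcal K .
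\]
Let $z$ and $z'$ be solutions for $(w,f)$ and $(w',f')$. Adding their inequalities and using
\eqref{mono}, we get
\begin{equation}\label{stab}
\frac c2\|z-z'\|\le\big\|H\big[f-f'-(w-w')\circ g(z')\big]\big\| .
\end{equation}
So the solution is unique, and $z(w,0)=0$. Put $r(w,f)=f-w\circ g(z(w,f))$ and
$\Psi=(z,r)\in\C^{2n}$. If $|z|_\infty<\theta$, then $Hr=0$. Extend $\Psi$ to all $w\in\C^n$ by first
projecting $w$ onto $\mathcal W$. By \eqref{g1} and \eqref{stab}, $\Psi$ is $C_1$-Lipschitz on
$\C^{2n}$, and $\Psi(w,0)=0$.

From now on $w$ is the random vector \eqref{weights}. For $0\le k\le n$ let
\[
\Psi^k=(z^k,r^k)=\Psi(w,\varepsilon^{[k]}),\qquad
\mathcal G_k=\{\Lambda(w)\le\theta/2,\ |z^k|_\infty\le\theta/2\}.
\]
By Lemma \ref{lem:w}(ii), linear functionals of $\Psi^k$ concentrate around their means. We must show
that these means are small.

\emph{Step 2: adding one error.} We claim that for $1\le k\le n$
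\begin{equation}\label{onestep}
\|\Ex\Psi^k-\Ex\Psi^{k-1}\|\le C\,\Pb(\mathcal G_{k-1}^c)+C\exp(-1/(Ch)).
\end{equation}
Condition on $\mathcal F=\sigma(w_i,\te_i:i\ne k)$. Let $\psi(\omega,u)$ be the value of $\Psi$ at
the point obtained from $(w,\varepsilon^{[k-1]})$ by putting $\omega$ and $u$ in the $k$th coordinates
of the two arguments. The function $\psi$ is determined by $\mathcal F$, and
\[
\Psi^k-\Psi^{k-1}=\psi(w_k,w_k\te_k)-\psi(w_k,0),\qquad \|\Psi^k-\Psi^{k-1}\|\le2C_1|\te_k| .
\]
Let $\mathcal A\in\mathcal F$ be the event that the inequalities defining $\mathcal G_{k-1}$ hold for
some value $\omega_0$ of $w_k$ with $|\omega_0|=2$. Then $\mathcal G_{k-1}\subseteq\mathcal A$. Since
$\te_k$ is independent of $\mathcal F$, the complement of $\mathcal A$ contributes at most
$C\,\Pb(\mathcal G_{k-1}^c)$ to the left side of \eqref{onestep}.

Work on $\mathcal A$ and put $\tau=c\theta/(24h)$. Let $|\omega|<3$ and $|u|<3\tau$. Replacing
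$\omega_0$ by $\omega$ changes $\Lambda$ by at most $5Bh\le\theta/2$, so the weight vector stays in
$\mathcal W$. By \eqref{stab}, passing from $(\omega_0,0)$ to $(\omega,u)$ changes $z$ in the sup norm
by at most
\[
\sqrt h\cdot\frac2c\sqrt h\,(3\tau+5B)=\frac\theta4+\frac{10Bh}c<\frac\theta2 .
\]
Here we used that $h$ is small. Hence $|z|_\infty<\theta$ on the whole bidisc, and there $z$ solves
$H[f-w\circ g(z)]=0$. This equation is holomorphic in $(\omega,u,z)$. By \eqref{mono}, its derivative
in $z$ is invertible on $V$. The solution is continuous in $(\omega,u)$, so the implicit function
theorem shows that $\psi$ is holomorphic in the bidisc.

For real $v$ with $|v|\le\tau$, the function $\omega\mapsto\psi(\omega,\omega v)-\psi(\omega,0)$ is
therefore holomorphic in $|\omega|<3$. At zero it vanishes and has derivative
$v\,\partial_u\psi(0,0)$. By Lemma \ref{lem:w}(i),
\[
\Ex[\Psi^k-\Psi^{k-1}\mid\mathcal F,\te_k]=\te_k\,\partial_u\psi(0,0)
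\qquad\text{on }\mathcal A\cap\{|\te_k|\le\tau\}.
\]
The vector $\partial_u\psi(0,0)$ is $\mathcal F$-measurable and has norm at most $C_1$. Since
$\Ex\te_k=0$, it follows that on $\mathcal A$
\[
\big\|\Ex[\Psi^k-\Psi^{k-1}\mid\mathcal F]\big\|\le3C_1\,\Ex\big[|\te_k|\mathbf 1(|\te_k|>\tau)\big]
\le C\exp(-1/(Ch)).
\]
This proves \eqref{onestep}.

\emph{Step 3: induction.} Suppose that $\|\Ex\Psi^k\|\le1$. Each coordinate $z_i^k$ is a linear
functional of $z^k$ of norm at most $\sqrt h$, given by the $i$th row of $H$. So
$|\Ex z_i^k|\le\sqrt h\le\theta/4$, and Lemma \ref{lem:w}(ii),(iii) gives
\begin{equation}\label{good}
\Pb(\mathcal G_k^c)\le Cn\exp(-1/(Ch)).
\end{equation}
For $k<n$, \eqref{onestep} then gives $\|\Ex\Psi^{k+1}-\Ex\Psi^k\|\le C_2n\exp(-1/(C_2h))$. The right
side is at most $1/n$, because $1/h\ge K\log n$. As $\Psi^0=0$, induction yields
$\|\Ex\Psi^k\|\le k/n$ and \eqref{good} for all $k\le n$.

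\emph{Step 4: conclusion.} Let $\bor$ vanish outside $T$ and put
$\bor_T=\bo_T+(X_T^\top X_T)^{-1}X_T^\top z^n$. On $\mathcal G_n$ we have $X\bor=\eta+z^n\in D^n$,
$s(\bor)=X^\top r^n$ and $Hr^n=0$. This gives the first two assertions. The columns of $X$ have norm
one, the rows of $(X_T^\top X_T)^{-1}X_T^\top$ have norm at most $\kappa^{-1/2}$, and
$\|\Ex\Psi^n\|\le1\le\lambda/8$. By Lemma \ref{lem:w}(ii), the other two assertions fail on
$\mathcal G_n$ with probability at most $Cp\exp(-\lambda^2/C)$. Condition \eqref{cond} absorbs the
factor $p$ here and the factor $n$ in \eqref{good}. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

The weights can have negative real parts, so $-s$ need not be monotone. The next lemma shows that
their effect is small, uniformly over all directions. For $u\in\C^n$ let
$Q(u)=\sum_i(w_i-1)u_i^*g_i(u_i)$.

\begin{lemma}\label{lem:Q}
Under \eqref{cond}, with probability at least $1-C\exp(-\min(\lambda^2,1/h)/C)$,
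\[
|Q(X\nu)|\le\frac c{16}\big(\|X\nu\|^2+\lambda|\nu_{\bar T}|_1\big)\qquad\text{for all }\nu\in\C^p .
\]
\end{lemma}

\begin{proof}
Let $\epsilon\in(0,\rho/2]$ be a constant, to be fixed at the end. The constants in $O(\cdot)$ depend
only on $B$ and $\rho$, while $C$ may also depend on $\epsilon$. Put
\[
\mathcal U_r=\{X\nu:\|X\nu\|^2+\lambda|\nu_{\bar T}|_1\le r^2\},\qquad
r_0=\epsilon\min(\lambda,h^{-1/2}).
\]

\emph{A net.} For each $r>0$ there is a nonrandom set $\mathcal N_r$ of vectors of norm at most $3r$,
with
\begin{equation}\label{net}
\log|\mathcal N_r|\le Cr^2\big(\lambda^{-2}\log p+h\log n\big),
\end{equation}
such that every $u\in\mathcal U_r$ can be written as
\[
u=v+z+u',\qquad v\in\mathcal N_r,\quad z\in V,\quad\|z\|\le2r,\quad|z|_\infty\le\epsilon,\quad
\|u'\|\le\epsilon r .
\]
Moreover, $\mathcal N_r=\{0\}$ for $r\le r_0$. To see this, we approximate $Hu$ and $(I-H)u$
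separately.

The vector $Hu$ lies in the ball of radius $r$ in $V$. The dual Sudakov inequality \cite{PTJ} says
that this ball has an $\epsilon$-net in the sup norm, with centres in the ball, whose logarithmic size
is at most a universal multiple of $(r\,\Ex|\mathbf g|_\infty/\epsilon)^2$. Here $\mathbf g$ is a
standard Gaussian vector in $V$, so $\Ex|\mathbf g|_\infty=O(\sqrt{h\log n})$. If
$r\le\epsilon h^{-1/2}$, the net $\{0\}$ suffices.

Next, $(I-H)u=\sum_{j\in\bar T}\nu_j(I-H)x_{.j}$ has norm at most $r^2/\lambda$. If
$r\le\epsilon\lambda$, we approximate it by $0$. Otherwise we use Maurey's argument. The vector lies
in the convex hull of at most $4p$ fixed vectors of norm at most $\sqrt2r^2/\lambda$. By random
sampling, some average of $\lceil2r^2/(\epsilon\lambda)^2\rceil\le3r^2/(\epsilon\lambda)^2$ of them is
within $\epsilon r$ of it. We keep the averages of norm at most $2r$. The sums of points from the two
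nets form $\mathcal N_r$.

\emph{Expansion.} By \eqref{g1}, $Q(u)=Q(v+z)+O(\epsilon r^2)$. By \eqref{g2} and \eqref{g3},
\[
g_i(v_i+z_i)=g_i(v_i)+a_iz_i+O\big(\epsilon(|v_i|+|z_i|)\big).
\]
Also $|v_i||z_i|\le\epsilon|v_i|^2$ when $|v_i|>1$. Put $b'=g(v)$ and
$b''_i=a_iv_i^*\mathbf 1(|v_i|\le1)$. Multiplying out, and using $z\in V$, we obtain
\begin{equation}\label{expand}
|Q(u)|\le|Q(v)|+2r\sum_{b\in\{b',b''\}}\|H[(w-1)\circ b]\|+4r^2\Lambda(w)+O(\epsilon r^2).
\end{equation}

\emph{Probability.} Fix $v\in\mathcal N_r$. Both vectors $b$ satisfy $|b|_\infty\le2B$ and
$\|b\|\le3Br$. So $\|H[(w-1)\circ b]\|$ is $2B$-Lipschitz in $w$, and its mean is at most
$\sqrt{3h}\,\|b\|\le\epsilon r$. The variable $Q(v)$ is centred and $6Br$-Lipschitz in $w$. By
Lemma \ref{lem:w}(ii), outside an event of probability $C\exp(-r^2/C)$ we have
$|Q(v)|\le\epsilon r^2$ and both norms in \eqref{expand} are at most $2\epsilon r$. By \eqref{cond}
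and \eqref{net}, $\log|\mathcal N_r|\le Cr^2/K$. For large $K$ a bound of the same form therefore
holds for all $v\in\mathcal N_r$ together.

Sum these probabilities over $r=2^lr_0$, $l\ge1$, and add $\Pb(\Lambda(w)>\epsilon)$. The total is at
most $C\exp(-\min(\lambda^2,1/h)/C)$. Outside this event, $|Q|=O(\epsilon r^2)$ on $\mathcal U_r$ for
these $r$. The same holds for all $r\le r_0$, where $v=0$. Hence
$|Q(X\nu)|=O(\epsilon)(\|X\nu\|^2+\lambda|\nu_{\bar T}|_1)$ for every $\nu$, and we choose $\epsilon$
small enough.
\end{proof}

The rest of the proof is deterministic. We work on the events of Lemmas \ref{lem:oracle} and
\ref{lem:Q}. By \eqref{cond},
\begin{equation}\label{b}
b:=\min_{j\in T}|\bor_j|\ge\frac{128\lambda}{c\kappa}.
\end{equation}

\emph{Step 1: the score points towards $\bor$.} Let $\tilde\mu(u)=\mu(\Pi u)+A(u-\Pi u)$. Take
$u\in\C$ and $u_0\in D$, and put $d_1=\Pi u-u_0$ and $d_2=u-\Pi u$. Convexity of $D$ gives
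$\ip{d_1}{d_2}\ge0$. Since $A=B^2/c$,
\[
\ip{\tilde\mu(u)-\tilde\mu(u_0)}{u-u_0}\ge c|d_1|^2-B|d_1||d_2|+A|d_2|^2
\ge\frac c2\big(|d_1|^2+|d_2|^2\big)\ge\frac c4|u-u_0|^2 .
\]
With $z=X\bor-\eta$ we have
\[
s(\bor)-s(\bor+\nu)=X^\top\big\{\tilde\mu(X\bor+X\nu)-\tilde\mu(X\bor)
+(w-1)\circ[g(z+X\nu)-g(z)]\big\}.
\]
Take the inner product with $\nu$. By \eqref{g3}, replacing $g(z+X\nu)-g(z)$ by $g(X\nu)$ costs at
most $12B\theta\rho^{-1}\|X\nu\|^2=\frac c{16}\|X\nu\|^2$. Lemma \ref{lem:Q} bounds the resulting
term. Finally, $|\ip{s(\bor)}{\nu}|\le\frac\lambda4|\nu_{\bar T}|_1$ by Lemma \ref{lem:oracle}.
Therefore
\begin{equation}\label{key}
-\ip{s(\bor+\nu)}{\nu}\ge\frac c8\|X\nu\|^2-\frac\lambda2|\nu_{\bar T}|_1
\qquad\text{for all }\nu\in\C^p .
\end{equation}

\emph{Step 2: no $k<t$ is accepted.} Suppose that $\hat\beta$ and $J$ pass the selection test and
$|J|<t$. Put $\nu=\hat\beta-\bor$ and $d=|T\setminus J|>|J\setminus T|$. The real and imaginary parts
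of $\nu$ are $2t$-sparse, so $\|X\nu\|^2\ge\kappa\|\nu\|^2$. By \eqref{key} and the test,
\[
\frac{c\kappa}8\|\nu\|^2\le\frac\lambda2|\nu_{J\setminus T}|_1+\lambda\|\nu\|
+\lambda|\nu_{T\setminus J}|_1\le\frac52\lambda\sqrt d\,\|\nu\| .
\]
But $\|\nu\|\ge b\sqrt d$. This gives $b\le20\lambda/(c\kappa)$, contrary to \eqref{b}.

\emph{Step 3: for $k=t$ the iterates converge.} Consider one step $\beta\mapsto\beta^+$, with its set
$J$. The set $J$ also indexes $t$ largest moduli of $\beta^+$. We have
$\beta^+=\beta+\alpha s(\beta)-\alpha\lambda\chi$, where $\chi_J=0$, $|\chi|_\infty\le1$ and
$\ip{\chi_j}{\beta_j^+}=|\beta_j^+|$ for $j\notin J$. Put $\nu=\beta-\bor$, $\nu^+=\beta^+-\bor$ and
$S=T\cup J$. Then
\begin{equation}\label{chi}
\ip{\chi}{\nu^+}\ge|\nu^+_{\bar S}|_1-|\nu^+_{T\setminus J}|_1 .
\end{equation}
The expression in braces in \eqref{score} is $3A$-Lipschitz in $X\beta$, and $X$ has operator norm at
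most $\sqrt p$. Hence
\[
2\alpha|\ip{s(\beta^+)-s(\beta)}{\nu^+}|\le\|\nu-\nu^+\|^2+9\alpha^2A^2p\|X\nu^+\|^2
=\|\nu-\nu^+\|^2+\frac{\alpha c}8\|X\nu^+\|^2 .
\]
Insert this, \eqref{key} and \eqref{chi} into the identity
\[
\|\nu\|^2-\|\nu^+\|^2=\|\nu-\nu^+\|^2+2\alpha\ip{\lambda\chi-s(\beta)}{\nu^+}.
\]
The result is
\begin{equation}\label{descent}
\frac{\|\nu\|^2-\|\nu^+\|^2}{2\alpha}\ge\frac c{16}\|X\nu^+\|^2+\frac\lambda2|\nu^+_{\bar S}|_1
-\lambda|\nu^+_{T\triangle J}|_1 .
\end{equation}

If $|\nu^+_{\bar S}|_1>3|\nu^+_S|_1$, the right side is at least $\lambda|\nu^+|_1/8$. Otherwise
$|\nu^+|_1\le4\sqrt{2t}\,\|\nu^+\|$. Then whichever of $\operatorname{Re}\nu^+$ and
$\operatorname{Im}\nu^+$ has the larger norm belongs to the cone in \eqref{design}, so
$\|X\nu^+\|^2\ge\kappa\|\nu^+\|^2/2$. Match the elements $j\in T\setminus J$ with the elements
$l\in J\setminus T$. For each pair, $|\nu_l^+|=|\beta_l^+|\ge|\beta_j^+|\ge b-|\nu_j^+|$. Thus
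\[
|\nu_j^+|+|\nu_l^+|\le\frac{(|\nu_j^+|+|\nu_l^+|)^2}b\le\frac2b\big(|\nu_j^+|^2+|\nu_l^+|^2\big).
\]
By \eqref{b}, $\lambda|\nu^+_{T\triangle J}|_1\le c\kappa\|\nu^+\|^2/64$. In both cases
\eqref{descent} gives
\begin{equation}\label{rate}
\|\nu\|^2\ge\|\nu^+\|^2+2\alpha\min\Big(\frac{c\kappa}{64}\|\nu^+\|^2,\ \frac\lambda8\|\nu^+\|\Big).
\end{equation}
In particular the distance to $\bor$ never exceeds its initial value $\|\bor\|$.

Now $1\le\lambda^2\le\kappa^2\bmin^2\le\kappa\|\eta\|^2\le\kappa nR^2$. Hence $1/\kappa\le nR^2$ and
$\|\bor\|\le(R+1)\sqrt{n/\kappa}\le Cn$. So \eqref{rate} implies
$\|\nu\|^2\ge(1+1/(Cnp))\|\nu^+\|^2$. After $N\ge Knp\log(np)$ steps,
$\|\beta-\bor\|\le1/(6Ap)<b/2$. Therefore $J=T$ and $\|\hat\beta-\bor\|\le1/(6Ap)$. It follows that
$\|s(\hat\beta)-s(\bor)\|\le1/2\le\lambda/2$. By Lemma \ref{lem:oracle} the selection test is passed,
and $\hat T_{CSS}=T$. \qed

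\subsection{Proof of Theorem \ref{thm:lower}}

\emph{The design.} Let $p=2G+1$, and let $m\ge1$ and $\delta\in(0,1]$ be chosen later, with
$m=O(\log G)$. There are $G$ groups, each with $m$ rows of type I and $m$ rows of type II. There are
also $G$ further blocks of $G$ rows each. So $n=2mG+G^2\le p^2$. Put $n_0^2=m(1+(1+\delta)^2)$ and
define the following orthonormal vectors.
\begin{itemize}
\item $u_j$ equals $1/n_0$ on type I and $(1+\delta)/n_0$ on type II rows of group $j$.
\item $u_0$ equals $-(1+\delta)/(n_0\sqrt G)$ on all type I and $1/(n_0\sqrt G)$ on all type II rows.
\item $v_j$ equals $1/\sqrt G$ on block $j$.
\end{itemize}
All other entries are zero. The columns of $X$ are $u_0$ and $(v_j\pm u_j)/\sqrt2$, $j=1,\dots,G$.
Every leverage is at most $\max(4/m,1/G)$.

For $\vartheta_1,\dots,\vartheta_G,b\in[0,1]$, let $\eta$ equal $\vartheta_j$ on type I and
$(1+\delta)\vartheta_j+b$ on type II rows of group $j$, and let it equal $1$ on all blocks. Then
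$|\eta|_\infty\le3$ and $\eta=X\bo$ for some $\bo$. The coefficient of $u_0$ is
\begin{equation}\label{b0}
\bo_0=bm\sqrt G/n_0\ge b\sqrt{G/5}.
\end{equation}
Every other coefficient is at least $(\sqrt G-3\sqrt{2m})/\sqrt2\ge\sqrt G/2$ for large $G$. The
support thus reveals whether $b=0$. We construct two priors, one with $b=0$ and one with $b>0$, under
which the $\vartheta_j$ are independent and identically distributed and the laws of $y$ are close.

\emph{The priors.} Consider an outcome of one group with $l$ successes in all, $k$ of them of type II.
Its probability is $\exp\{\vartheta(l+\delta k)+bk\}/Z(\vartheta,b)$, where $Z$ is the normalizing
constant. For an integer $d$ and real numbers $\Delta_0,\dots,\Delta_{d-1}$ with $|\Delta_a|\le1/2$,
put
\[
U(x)=\sum_{a=0}^{d-1}e^{ax/d},\qquad \Delta(x)=\sum_{a=0}^{d-1}\Delta_ae^{ax/d}.
\]
The first prior has $b=0$ and gives the point $\vartheta=a/d$ a mass proportional to
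$(1+\Delta_a)Z(a/d,0)$. The second has $b>0$ and masses proportional to $Z(a/d,b)$. The resulting laws
$P_0,P_1$ of one group give the above outcome probabilities proportional to
\begin{equation}\label{laws}
(U+\Delta)(l+\delta k)\qquad\text{and}\qquad e^{bk}\,U(l+\delta k).
\end{equation}
The blocks have the same law under both priors. So every procedure has error at least
$(1-\mathrm{TV}(P_0^G,P_1^G))/2$ at some point in the support of one of the priors.

\emph{Part (i).} Take $m=1$, $\delta=1$ and $d=4$. The four outcomes have $l+k=0,1,2,3$. The equations
$\Delta(l+k)=(e^{bk}-1)U(l+k)$ form an invertible Vandermonde system, whose solution is
$\Delta_a=O(b)$. For a small universal $b>0$ we get $|\Delta_a|\le1/2$ and $P_0=P_1$. Now \eqref{b0}
proves (i).

\emph{Part (ii).} Fix an integer $q\ge4/\epsilon$ and let $d=q(2m+1)$. For $\tau\in(0,1]$ we choose
$\Delta$ so that
\begin{equation}\label{herm}
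\Phi_l(x):=\Delta(l+x)-(e^{\tau x}-1)U(l+x)\quad\text{has a zero of order at least $q$ at }x=0
\end{equation}
for $l=0,\dots,2m$. In the variable $\omega=e^{(l+x)/d}$ this is Hermite interpolation by the real
polynomial $\sum_a\Delta_a\omega^a$. The nodes are $\omega_l=e^{l/d}\in[1,e]$, and
$|\omega_l-\omega_{l'}|\ge|l-l'|/d$. On the disc $|\omega-\omega_l|\le1/(3d)$ we have $|x|\le1$. So the
target $f_l(\omega)=(e^{\tau x}-1)U(l+x)$ is holomorphic there and bounded by $2\tau de^{2m+1}$. With
$W(\omega)=\prod_l(\omega-\omega_l)^q$, Hermite's formula reads
\[
\sum_a\Delta_a\omega^a=\frac1{2\pi\ii}\sum_{l=0}^{2m}\oint_{|u-\omega_l|=1/(3d)}
\frac{W(u)-W(\omega)}{u-\omega}\,\frac{f_l(u)}{W(u)}\,du .
\]
The coefficients of the first fraction, as a polynomial in $\omega$, are at most $16^d$ in modulus. On
the $l$th circle,
\[
|W(u)|\ge\Big(\frac{l!\,(2m-l)!}{(3d)^{2m+1}}\Big)^q\ge\Big(\frac{(m/e)^{2m}}{(9qm)^{2m+1}}\Big)^q .
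\]
Hence $|\Delta_a|\le\tau\exp(C_qm)$, where $C_q\ge1$ depends only on $q$. We take
$\tau=\exp(-C_qm)/2$, so that $|\Delta_a|\le1/2$.

For complex $|x|\le1$ we now have $|\Phi_l(x)|\le(3/2+e)\,e\,U(l)\le12U(l)$. By \eqref{herm} and the
Schwarz lemma, $|\Phi_l(x)|\le12U(l)|x|^q$. Choose
\[
\delta=(200\sqrt G)^{-1/q}/m,\qquad b=\tau\delta .
\]
The two expressions in \eqref{laws} differ by $\Phi_l(\delta k)$, and the second is at least $U(l)$.
So their ratio is within $12(\delta m)^q=0.06/\sqrt G$ of one. After normalization,
$|P_0/P_1-1|\le0.24/\sqrt G$. Therefore $\chi^2(P_0^G,P_1^G)\le\exp(0.24^2)-1<0.06$, and the total
variation distance is below $0.13$. The selection error is thus above $0.4$.

Finally take $m=\lfloor\epsilon\log G/(8C_q)\rfloor$. The leverages are at most $K_\epsilon/\log n$.
By \eqref{b0}, under the second prior
\[
\bo_0^2\ge\frac{\exp(-2C_qm)\,G^{1-1/q}}{20\cdot200^{2/q}\,m^2}\ge p^{1-\epsilon}
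\]
for large $G$. \qed

\subsection{Proof of Theorem \ref{thm:convex}}

\emph{Step 1: a lower bound on the loss.} We show that, with probability at least $1-\exp(1-x)$, for
all $S\supseteq T$ and all $\bo+\nu\in\Theta$,
\begin{equation}\label{emp}
\ell(\bo+\nu)-\ell(\bo)\ge\frac c4\|X\nu\|^2-\frac\lambda2|\nu_{\bar S}|_1
-\Gamma\big(t+x+2x|S\setminus T|\big).
\end{equation}
Fix $S$ and put $x_S=x+|S\setminus T|\log p$. Let $Z(\nu)$ be the left side of \eqref{emp} minus its
mean. Let $Z_r$ be the supremum of $|Z(\nu)|$ over the admissible $\nu$ with
$\mathcal P(\nu):=\frac c4\|X\nu\|^2+\frac\lambda2|\nu_{\bar S}|_1\le r$. Symmetrization and
contraction \cite[Theorem 4.12]{LT} bound $\Ex Z_r$ by $4L\,\Ex\sup|\varsigma^\top X\nu|$, where
$\varsigma$ is a vector of independent random signs. Write
$X\nu=H_SX\nu+(I-H_S)X_{\bar S}\nu_{\bar S}$. For $r\ge r_0:=2\Gamma(|S|+x_S)$ we get
\[
\Ex Z_r\le4L\Big(2\sqrt{\frac{r|S|}c}+\frac{2r}\lambda\sqrt{2\log(2p)}\Big)\le\frac r4 .
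\]
Massart's inequality \cite[Theorem 9]{Massart} states that a supremum of sums of independent bounded
variables exceeds its mean by $u$ with probability at most $\exp(-u^2/2v)$. Here $v$ is the supremum
of the sums of the squared ranges. In our case $v\le16L^2r/c$, so
$\Pb(Z_r>r/2)\le\exp(-cr/(512L^2))$. The sum over $r=2^lr_0$, $l\ge0$, is at most $\exp(-x_S)$.
Outside this event $|Z(\nu)|\le\mathcal P(\nu)+r_0/2$ for all admissible $\nu$. With \eqref{margin}
this gives \eqref{emp}. It remains to note that $\sum_S\exp(-x_S)\le e^{-x}(1+1/p)^p\le e^{1-x}$.

\emph{Step 2: $J_t=T$.} Consider one round for $k=t$, started from a set $J$ with $|J|\in\{0,t\}$.
Put $d=|T\setminus J|$, $S=T\cup J$ and $\nu=\hat\beta-\bo$. By optimality of $\hat\beta$,
\[
\ell(\hat\beta)-\ell(\bo)\le\lambda|\nu_{T\setminus J}|_1-\lambda|\nu_{\bar S}|_1 .
\]
Combine this with \eqref{emp} for the set $T$. Since $|T\triangle J|\le2d$,
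\[
\frac c4\|X\nu\|^2+\frac\lambda2|\nu_{\bar S}|_1\le\lambda\sqrt{2d}\,\|\nu\|+\Gamma(t+x).
\]
If $|\nu|_1\le8\sqrt t\|\nu\|$, then \eqref{design} yields
$\|\nu\|^2\le32\lambda^2d/(c\kappa)^2+8\Gamma(t+x)/(c\kappa)$. Otherwise
$|\nu_{\bar S}|_1\ge6\sqrt t\|\nu\|$, and so $\|\nu\|\le\Gamma(t+x)/(\lambda\sqrt t)$. As
$t+x\le2tx$, in both cases $\|\nu\|^2$ is at most a universal multiple of
$L^2(t+x)(d+1)/(c\kappa)^2$. For large $K_1$ this gives $\|\nu\|^2\le(d+1)\bmin^2/8$.

Let the new set $J'$ miss $d'$ elements of $T$. Each pair $j\in T\setminus J'$, $l\in J'\setminus T$
has $|\nu_j|+|\nu_l|\ge\bmin$. So $d'\le2\|\nu\|^2/\bmin^2\le(d+1)/4$. Hence $d'\le d/2$, also when
$d=0$. After $\lceil\log_2p\rceil+1$ rounds no element of $T$ is missed.

\emph{Step 3: GIC prefers $T$ to every other set.} Let $J\ne T$, $k=|J|$ and $d=|T\setminus J|$, so
that $|J\setminus T|=d+k-t$. Let $\bo+\nu$ attain $\ell_J$. Use $\ell_T\le\ell(\bo)$ and \eqref{emp}
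with $S=T\cup J$. The criterion of $J$ minus that of $T$ is then at least
\begin{equation}\label{gic}
\frac c4\|X\nu\|^2-\Gamma\big[t+x+2x(d+k-t)\big]+5\Gamma(k-t)(k+t+x).
\end{equation}
If $k\le2t$, then $\nu$ is $3t$-sparse. For large $K_1$ the first term is then at least
$c\kappa d\bmin^2/4\ge20\Gamma d(t+x)$. There are three cases.
\begin{itemize}
\item If $k\le t$, then $d\ge\max(1,t-k)$, and \eqref{gic} is at least
$\Gamma d\,[19(t+x)-2x-5(2t+x)]>0$.
\item If $t<k\le2t$, the first term absorbs $2\Gamma xd$, and \eqref{gic} is at least
$\Gamma(k-t)[4(t+x)-2x]>0$.
\item If $k>2t$, then $d\le k-t$, and \eqref{gic} is at least $\Gamma(k-t)[5(k+t+x)-t-5x]>0$.
\end{itemize}
Together with Step 2 this shows that $\hat T_{ISS}=T$. \qed

\end{document}
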